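\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\lk{\operatorname{lk}}
\def\wsp{\operatorname{wsp}}
\def\wt{\widetilde}
\def\sm{\setminus}

\begin{document}

\title{Covering knots and the price of splitting a link}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Splitting a link by crossing changes can alter the knot types of its components. We determine exactly which alterations can be forced when an $m$-component link is split by $m-1$ crossing changes. Given knots $J_1,\dots,J_m$ and $K_1,\dots,K_m$ whose Gordian distances $g(J_i,K_i)$ add up to at most $m-1$, we construct a link with components $J_i$ and non-zero Alexander polynomial all of whose shortest splitting sequences end in the split union of the $K_i$.

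This settles a 1996 question of Adams for every measure of complexity, including hyperbolic volume.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The outcomes of splitting sequences}
Let $L=L_1\cup\dots\cup L_m$ be an oriented, ordered link in $S^3$. We call $L$ \emph{split} if its components lie in $m$ disjoint balls, and we write $K_1\sqcup\dots\sqcup K_m$ for the split link with components $K_i$. We are concerned with the following notions.
\begin{enumerate}
\item The \emph{Gordian distance} $g(J,K)$ between two knots is the least number of crossing changes that turn $J$ into $K$. The \emph{unknotting number} is $u(K)=g(K,U)$, where $U$ is the unknot.
\item A \emph{splitting sequence} for $L$ is a sequence of crossing changes that ends in a split link, its \emph{outcome}. A component is allowed to cross itself.
\item The \emph{weak splitting number} $\wsp(L)$ is the least length of a splitting sequence.
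\end{enumerate}

Borodzik, Friedl and Powell \cite[Corollary~4.4]{BFP16}, building on work of Kawauchi, showed that $\wsp(L)\geq m-1$ whenever the multivariable Alexander polynomial $\Delta_L$ is non-zero. They also studied the outcomes when equality holds, and proved that the Blanchfield forms of any two of them are Witt equivalent \cite[Theorem~6.1]{BFP16}. This does not distinguish an outcome from a concordant one. For example, it can never show that a slice knot has to appear.

Our main theorem controls the knot types themselves. It says that the only restriction on the outcome is the obvious one, and that every outcome satisfying this restriction can be made unavoidable.

\begin{theorem}\label{thm:main}
Let $J_1,\dots,J_m$ and $K_1,\dots,K_m$ be knots. The following are equivalent.
\begin{enumerate}
\item We have $\sum_{i=1}^m g(J_i,K_i)\leq m-1$.
\item Some link with components $J_1,\dots,J_m$ has a splitting sequence of length $m-1$ with outcome $K_1\sqcup\dots\sqcup K_m$.
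\item There is a link $L$ with components $J_1,\dots,J_m$, with $\Delta_L\neq0$ and $\wsp(L)=m-1$, such that \emph{every} splitting sequence of length $m-1$ has outcome $K_1\sqcup\dots\sqcup K_m$.
\end{enumerate}
\end{theorem}

In particular every split link, after adding enough split unknots, is the only outcome of the shortest splitting sequences of some link with unknotted components.

\subsection{The question of Adams}
Adams \cite{Ad96} found $2$-component links with unknotted components that can be split by one crossing change, but only at the price of knotting a component. He asked how high this price can be. We follow the formulation in \cite[Question~1.4]{BFP16}.

\begin{question}\label{q:adams}
Let $C$ be a measure of complexity for knots, such as the crossing number, the hyperbolic volume or the span of a knot polynomial. Is there, for each $c$, a $2$-component link with unknotted components and weak splitting number one, such that every splitting crossing change creates a knot $K$ with $C(K)\geq c$?
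\end{question}

A positive answer for the crossing number is given in \cite[Theorem~1.5]{BFP16}. The proof forces the Alexander polynomial of $K$ to have large degree, so it also covers the genus. Theorem~\ref{thm:main} decides the question for every $C$.

\begin{corollary}\label{cor:adams}
For each knot $K$ with $u(K)=1$ there is a $2$-component link with unknotted components and weak splitting number one, such that every splitting crossing change yields $K\sqcup U$.

Hence Question~\ref{q:adams} has a positive answer for $C$ if and only if $C$ is unbounded above on knots of unknotting number one. In particular the answer is positive for the hyperbolic volume, the span of the Jones polynomial, the bridge number and the braid index.
\end{corollary}

\subsection{The outcome as a link invariant}
The uniqueness in Theorem~\ref{thm:main} reflects a general phenomenon. Let $A$ be a knot and let $N$ be a knot that is null-homotopic in $S^3\sm A$. The universal cover of $S^3\sm A$ is $\R^3$, so $N$ lifts to a knot in $\R^3$. We call it the \emph{covering knot} $\kappa(N;A)$.

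We write $a_3(L)$ for the coefficient of $z^3$ in the Conway polynomial of $L$. For two components with linking number zero this is the Sato--Levine invariant, up to sign \cite{Co85}. If the linking number is not zero, then a splitting crossing change involves both components and changes neither knot type. In the remaining case we have the following.

\begin{theorem}\label{thm:rigid}
Let $L=L_1\cup L_2$ have linking number zero and $a_3(L)\neq0$. If a single crossing change splits $L$, then it is a crossing of some $L_i$ with itself. The outcome is $\kappa(L_1;L_2)\sqcup L_2$ if $i=1$, and $L_1\sqcup\kappa(L_2;L_1)$ if $i=2$.
\end{theorem}

So for these links the outcome is determined up to isotopy, and not just up to Witt equivalence, once we know which component is changed. Remark~\ref{rem:nonunique} shows that the hypothesis on $a_3$ cannot simply be dropped.

\subsection{Method and related work}
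Here is an outline of the proof of Theorem~\ref{thm:main}. We build $L$ from a rooted tree, with one component for each vertex. A count shows that any splitting sequence of length at most $m-1$ leaves some component untouched. The construction ensures that this component belongs to a leaf. We lift the whole sequence to the universal cover of its complement. One crossing change disappears, the knot types in the outcome are preserved, and the lifted link is the link of the tree with that leaf removed. We conclude by induction.

The use of covering links to study crossing changes is not new. It appears in the work of Kohn \cite{Ko93} and of Cha, Friedl and Powell \cite{CFP17}; see also Cochran and Orr \cite{CO93}. Those papers bound or obstruct a number of moves, or a concordance, whereas we use the lift to recover a knot type. The self-linking invariant of Section~\ref{sec:cover} is a group ring version of the $\eta$-function of Kojima and Yamasaki \cite{KY79}, as in Schneiderman \cite{Sc03}. Our $2$-component examples, like those of \cite{BFP16}, follow Adams' idea of placing a second component at an unknotting crossing.

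Lackenby \cite{La21} proved, for hyperbolic $2$-string prime links satisfying a linking number condition, that there are finitely many splitting crossing changes and that they can be found algorithmically. Further bounds on the weak splitting number are given by Cavallo, Collari and Conway \cite{CCC21}.

The limits of our method should be stated plainly. It needs an untouched component. It therefore does not reach splitting sequences of length $m$ or more, and it does not address the central open problems on Gordian distance, such as its computability or the unknotting number of a connected sum of many knots.

\medskip
Section~\ref{sec:cover} develops the lifting tools and Section~\ref{sec:trees} constructs the links. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. Section~\ref{sec:two} contains the proofs of Corollary~\ref{cor:adams} and Theorem~\ref{thm:rigid}. We end with some questions.

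\subsection*{Conventions}
We work smoothly and all links are oriented and ordered. A sequence of $r$ crossing changes is a homotopy of links that is an isotopy except at $r$ moments, at each of which one strand passes transversely through another. We use the standard fact that such a sequence can be replaced by $r$ simultaneous crossing changes in one diagram.

\section{Covering links and self-linking}\label{sec:cover}

\subsection{Passive components}
A crossing change is a \emph{self-crossing change} if both strands lie on the same component, and is \emph{mixed} otherwise. At a self-crossing change the double point divides the component into two loops, its \emph{lobes}.

A component $A$ is \emph{passive} in a sequence if it takes part in none of the crossing changes. By isotopy extension we may then assume that $A$ does not move. The sequence becomes a homotopy of the other components inside
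\[ M_A:=S^3\sm A. \]

\begin{lemma}\label{lem:passive}
Let $L$ be an $m$-component link whose pairwise linking numbers vanish. Then every splitting sequence of length less than $m$ has a passive component.
\end{lemma}

\begin{proof}
Each crossing change involves two strands, so fewer than $2m$ strands are involved in total. A component with a self-crossing change accounts for at least two of them. The number of mixed changes between two given components is even, because their linking number is zero at the start and at the end. So a component with a mixed change also accounts for at least two strands. Hence some component accounts for none.
\end{proof}

\subsection{Lifting crossing changes}
Let $A$ be a knot and put $\pi=\pi_1(M_A)$. By Waldhausen \cite[Theorem~8.1]{Wa68} the universal cover of $M_A$ is $\R^3$. In particular $\pi$ is torsion-free. We fix an orientation preserving universal covering $p\colon\R^3\to M_A$, and we regard links in $\R^3$ as links in $S^3$.

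Let $N=N_1\cup\dots\cup N_k\subset M_A$ be a link whose components are null-homotopic. A \emph{lift} of $N$ is a $k$-component link $\wt N\subset\R^3$ whose $i$-th component is mapped diffeomorphically onto $N_i$ by $p$. For $k=1$ the knot type of $\wt N$ is independent of all choices, since orientation preserving diffeomorphisms of $\R^3$ preserve knot types. This is the covering knot $\kappa(N;A)$.

A self-crossing change of a component of $N$ is \emph{essential} if its lobes are not null-homotopic in $M_A$. The two lobes represent inverse elements, so either both are null-homotopic or neither is.

\begin{lemma}\label{lem:lift}
Let $N\subset M_A$ be a link with null-homotopic components.
\begin{enumerate}
\item Suppose that $N$ is turned into $N'$ by $r$ crossing changes in $M_A$, of which $s$ are essential. Then every lift of $N$ is turned into a lift of $N'$ by at most $r-s$ crossing changes.
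\item If $N$ lies in a ball in $M_A$, then some lift of $N$ is isotopic in $S^3$ to $N$.
\item If $A\cup N$ is split, then every lift of $N$ is isotopic in $S^3$ to $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), lift the homotopy, starting at the given lift of $N$. Each point of the moving link has just one chosen preimage. So the lifted homotopy has at most one double point above each double point of the original, and it has no others. At an essential change a lobe lifts to a path with distinct endpoints, so there is no double point upstairs.

For (2), lift the ball. An orientation preserving embedding of a ball preserves the type of any link inside it.

For (3), the components of $N$ lie in disjoint balls in $M_A$. The components of a lift lie in lifts of these balls, which are again disjoint, and we argue as in (2).
\end{proof}

\subsection{Self-linking}
Let $N\subset M_A$ be a null-homotopic knot with a lift $\wt N$. We define
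\[ \Theta(N;A)=\sum_{h\in\pi\sm\{1\}}\theta_h\,h\in\Z[\pi],\qquad \theta_h=\lk(\wt N,h\wt N). \]
The sum is finite, since only finitely many translates of $\wt N$ meet a given ball containing $\wt N$. Choosing another lift conjugates $\Theta(N;A)$. When $N$ moves by a homotopy we move the lift with it.

\begin{lemma}\label{lem:theta}
If $A\cup N$ is split, then $\Theta(N;A)=0$. An inessential self-crossing change of $N$ does not alter $\Theta(N;A)$. An essential one, from a negative to a positive crossing, adds $h+h^{-1}$, where $h\neq h^{-1}$ is represented by a lobe.
\end{lemma}

\begin{proof}
In the split case the translates of $\wt N$ lie in disjoint balls. At an inessential change $\wt N$ crosses only itself. At an essential change it crosses exactly two of its translates, $h\wt N$ and $h^{-1}\wt N$, once each and with the sign of the change downstairs. These translates are distinct because $\pi$ is torsion-free.
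\end{proof}

We will use the following well-known formula, whose proof we include.

\begin{lemma}\label{lem:a3}
Let $L_+$ and $L_-$ be $2$-component links with linking number zero that differ by a self-crossing change, the crossing being positive in $L_+$. If a lobe has linking number $n$ with the other component, then
\[ a_3(L_+)-a_3(L_-)=-n^2. \]
\end{lemma}

\begin{proof}
By the skein relation the left hand side is the coefficient of $z^2$ in the Conway polynomial of the smoothing. The smoothing has three components, with pairwise linking numbers $n$, $-n$ and some integer $\ell$. By Hoste \cite{Ho85}, this coefficient is the second elementary symmetric function of the three linking numbers. That is $n\ell-n\ell-n^2$.
\end{proof}

The next proposition is what prevents the wrong component from being passive.

\begin{proposition}\label{prop:expensive}
Let $A\cup N$ be a $2$-component link with linking number zero and $a_3(A\cup N)\neq0$. Suppose that $N$ lies in a solid torus $V\subset M_A$, in which it has winding number $n\geq1$. Then every splitting sequence for $A\cup N$ in which $A$ is passive has length at least $n^2$.
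\end{proposition}

\begin{proof}
Suppose that we have such a sequence, of length $r$. Then $N$ is null-homotopic in $M_A$. Let $\varphi\colon\pi\to\Z$ be the linking number with $A$. We claim that
\begin{equation}\label{eq:a3theta}
a_3(A\cup N)=-\tfrac12\sum_{h\neq1}\theta_h\,\varphi(h)^2.
\end{equation}
Both sides vanish at the end of the sequence. By Lemmas~\ref{lem:theta} and~\ref{lem:a3}, they change by the same amount at each crossing change. This proves the claim, so $\theta_h\neq0$ for some $h$.

Let $\sigma$ be the core of $V$. Its $n$-th power is null-homotopic and $\pi$ is torsion-free, so $\sigma$ is null-homotopic. Thus $\wt N$ lies in a solid torus $\wt V$ that projects diffeomorphically to $V$ and is disjoint from its translates. If $\wt\sigma$ is the core of $\wt V$, then
\[ \theta_h=n^2\lk(\wt\sigma,h\wt\sigma). \]
Hence $|\theta_h|\geq n^2$. By Lemma~\ref{lem:theta} each crossing change alters $\theta_h$ by at most one, and $\theta_h$ is zero at the end. Therefore $r\geq n^2$.
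\end{proof}

\section{Links modelled on trees}\label{sec:trees}

\subsection{Finger moves}
Let $K$ be a knot and let $\alpha$ be a framed arc that meets $K$ exactly in its endpoints. The \emph{finger move} along $\alpha$ pushes the strand at one end along $\alpha$ and then through the strand at the other end. This creates a thin finger, made of two antiparallel strands, that ends in a clasp. To \emph{undo} the finger is to open the clasp by one crossing change and to retract the finger along $\alpha$.

A crossing change in a diagram is a finger move along a short vertical arc. Changing the crossing in a kink does not alter the knot type. So for every $r\geq g(J,K)$ we can obtain $J$ from $K$ by finger moves along $r$ disjoint arcs.

\subsection{The construction}
A \emph{labelled tree} consists of:
\begin{itemize}
\item a finite rooted tree $T$;
\item a knot $K_i$ for each vertex $i$;
\item for each child $j$ of a vertex $i$, an arc $\alpha_j$ for a finger move on $K_i$, where the arcs belonging to the children of $i$ are disjoint.
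\end{itemize}
We write $J_i$ for the knot obtained from $K_i$ by all of these finger moves. A \emph{leaf} is a vertex without children. We write $T_j$ for the subtree consisting of $j$ and its descendants.

Fix an integer $n\geq1$. We define a link $L(T)$, with a component $L_i$ for each vertex $i$, by induction on the number of vertices. Let $\rho$ be the root. The component $L_\rho$ is $J_\rho$. For each child $j$ of $\rho$ we do the following.
\begin{enumerate}
\item Choose a small round ball $B_j$ that meets $\alpha_j$ in a diameter and is disjoint from $K_\rho$ and from the other arcs and balls.
\item Let $\sigma_j\subset B_j$ be a round circle going once around this diameter. Let $V_j\subset B_j$ be a tubular neighbourhood of $\sigma_j$ that misses the finger.
\item Let $c_j\subset V_j$ be the $(n,1)$-cable of $\sigma_j$. This is an unknot in $S^3$, and it has winding number $n$ in $V_j$.
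\item Inside a small ball in $V_j$, tie the link $L(T_j)$ into $c_j$. That is, form the connected sum of $c_j$ with the root component of $L(T_j)$, at a point away from the fingers and balls of that component.
\end{enumerate}
The link $L(T)$ is the union of $J_\rho$ and these pieces. Step (4) carries along the arcs, balls and solid tori of $L(T_j)$. So $\alpha_j$, $B_j$ and $V_j$ are defined for every vertex $j\neq\rho$.

For example, if $T$ has two vertices and the leaf is labelled by the unknot, then $L(T)$ consists of $J_\rho$ and the $(n,1)$-cable of a small circle around its finger.

\begin{lemma}\label{lem:properties}
Let $j$ be a child of $i$ in a labelled tree $T$.
\begin{enumerate}
\item Each component $L_k$ has the knot type $J_k$.
\item The component $L_j$ lies in the solid torus $V_j\subset S^3\sm L_i$, with winding number $n$.
\item Undoing the finger along $\alpha_j$ is a self-crossing change of $L_i$ whose lobes have linking numbers $\pm n$ with $L_j$. Afterwards the components belonging to $T_j$ lie inside $B_j$ and all other components lie outside.
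\item If $j$ is a leaf, then undoing this finger and deleting $L_j$ gives $L(T\sm j)$.
\item Undoing all the fingers gives the split union of the $K_k$. In particular all linking numbers of $L(T)$ vanish.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (1) holds because the cables are unknotted. Statements (2) and (4) are immediate from the construction.

For (3), each lobe contains exactly one of the two strands of the finger and is otherwise disjoint from $B_j$. So it has linking number $\pm1$ with $\sigma_j$, and hence $\pm n$ with $L_j$. The finger is the only part of the link that crosses $\partial B_j$, which gives the last assertion of (3).

For (5), undo the fingers of the root. By (3), and because the cables are unknotted, we obtain the split union of $K_\rho$ and the links $L(T_j)$, where $j$ runs over the children of $\rho$. Now use induction.
\end{proof}

\subsection{The Alexander polynomial}
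For an $m$-component link $L$ with exterior $X_L$, let $\Omega=\Q(t_1,\dots,t_m)$ be the coefficient system in which the $i$-th meridian acts by $t_i$. We have $\Delta_L\neq0$ if and only if $H_1(X_L;\Omega)=0$. This holds for every knot.

\begin{lemma}\label{lem:alex}
For every labelled tree $T$ we have $\Delta_{L(T)}\neq0$.
\end{lemma}

\begin{proof}
We use induction on the number of vertices. Let $j$ be a leaf with parent $i$. Let $X$ be the exterior of the link obtained by undoing the finger along $\alpha_j$. The sphere $S=\partial B_j$ separates the knot $L_j$ from $L(T\sm j)$. On each side of $S$ the groups $H_0$ and $H_1$ with $\Omega$ coefficients vanish, by the inductive hypothesis. The Mayer--Vietoris sequence gives
\[ H_1(X;\Omega)\cong H_0(S;\Omega)\cong\Omega. \]

The exterior of $L(T)$ is obtained from $X$ by $\pm1$ surgery on a null-homologous crossing circle $c$. This circle bounds a thin disc along $\alpha_j$. It runs through $B_j$, turns around a strand of the $i$-th component, runs back through $B_j$, and turns around the other strand. So it meets $S$ four times. Up to a unit and inverting variables, the equivariant intersection number is
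\[ S\cdot c=1-t_j^n+t_j^nt_i-t_i=(1-t_j^n)(1-t_i)\neq0. \]

This has two consequences. First, $c$ is non-zero in $H_1(X;\Omega)$ and therefore generates it. Second, the punctured sphere shows that $S\cdot c$ times the meridian of $c$ vanishes in $H_1(X\sm\nu c;\Omega)$. So the meridian itself vanishes, and $H_1(X\sm\nu c;\Omega)\to H_1(X;\Omega)$ is an isomorphism. The surgery slope therefore generates $H_1(X\sm\nu c;\Omega)$. Filling along it gives $H_1(X_{L(T)};\Omega)=0$.
\end{proof}

\section{The shortest splitting sequences}\label{sec:proof}

The heart of Theorem~\ref{thm:main} is the following statement.

\begin{proposition}\label{prop:tree}
Let $T$ be a labelled tree with $m$ vertices, and construct $L(T)$ using an integer $n$ with $n^2\geq m$. Then every splitting sequence for $L(T)$ has length at least $m-1$. If the length is $m-1$, then for each vertex $i$ the $i$-th component of the outcome is $K_i$.
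\end{proposition}

\begin{proof}
We fix $n$ and use induction on $m$. If $m=1$, then $L(T)=K_\rho$ and there is nothing to prove. So let $m\geq2$, and consider a splitting sequence of length $r\leq m-1$. By Lemma~\ref{lem:properties}(5) and Lemma~\ref{lem:passive}, some component $A=L_j$ is passive.

\medskip
\noindent\emph{Claim 1. The vertex $j$ is a leaf.}

Suppose that $j$ has a child $k$. By Lemma~\ref{lem:properties}(3), the sublink $A\cup L_k$ is split by a self-crossing change of $A$ whose lobes have linking numbers $\pm n$ with $L_k$. A split link has zero Conway polynomial, so Lemma~\ref{lem:a3} gives $a_3(A\cup L_k)=\pm n^2\neq0$. By Lemma~\ref{lem:properties}(2), the knot $L_k$ has winding number $n$ in the solid torus $V_k\subset M_A$.

Forgetting the other components, our sequence splits $A\cup L_k$ with at most $r$ crossing changes and with $A$ passive. Proposition~\ref{prop:expensive} gives $r\geq n^2\geq m$, a contradiction. This proves Claim 1.

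\medskip
Since $m\geq2$, the leaf $j$ is not the root. Let $i$ be its parent and put $N=L(T)\sm A\subset M_A$.

\medskip
\noindent\emph{Claim 2. The components of $N$ are null-homotopic in $M_A$, some lift $\wt N$ is isotopic to $L(T\sm j)$, and $\Theta(L_i;A)\neq0$.}

Undo the finger along $\alpha_j$. This takes place in $M_A$ and turns $N$ into a link $N^0$. By Lemma~\ref{lem:properties}(3) and (4), the link $N^0$ is isotopic in $S^3$ to $L(T\sm j)$. It lies outside the ball $B_j$, which contains $A$, so it lies in a ball in $M_A$. Thus the components of $N$ are null-homotopic. By Lemma~\ref{lem:lift}(2), some lift of $N^0$ is isotopic to $L(T\sm j)$.

The crossing change from $N^0$ to $N$ is essential, because its lobes have linking numbers $\pm n\neq0$ with $A$. By Lemma~\ref{lem:lift}(1) with $r=s=1$, the chosen lift of $N^0$ is isotopic to a lift $\wt N$ of $N$. By Lemma~\ref{lem:theta} we have $\Theta(L_i;A)=\pm(h+h^{-1})$ for some $h\neq1$. This proves Claim 2.

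\medskip
We return to the given splitting sequence. Write its outcome as $A\cup N'$. During the sequence $\Theta(L_i;A)$ changes from a non-zero value to zero. Crossing changes involving other components of $N$ do not affect this invariant. So by Lemma~\ref{lem:theta} the sequence contains an essential self-crossing change of $L_i$.

By Lemma~\ref{lem:lift}(1), the link $\wt N$ is turned into a lift of $N'$ by $r'\leq r-1$ crossing changes. By Lemma~\ref{lem:lift}(3) this lift is isotopic to the split link $N'$. We have thus found a splitting sequence for $L(T\sm j)$ of length $r'\leq m-2$ with outcome $N'$.

The inductive hypothesis gives $r'=m-2$. Hence $r=m-1$, and for each $k\neq j$ the $k$-th component of the outcome is $K_k$. Finally $A$ is passive, so its knot type is still $J_j$. This equals $K_j$ because $j$ is a leaf.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
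Clearly (3) implies (2). In a sequence as in (2), the self-crossing changes of the $i$-th component turn $J_i$ into $K_i$. So (2) implies (1).

Assume (1), and choose integers $r_i\geq g(J_i,K_i)$ with $\sum_i r_i=m-1$. We first find a rooted tree on the vertices $1,\dots,m$ in which $i$ has exactly $r_i$ children. For $m=1$ this is trivial. For $m\geq2$ there are indices with $r_j=0$ and $r_i\geq1$. We delete $j$, lower $r_i$ by one, apply induction, and attach $j$ as a child of $i$.

Label the vertex $i$ by $K_i$, together with $r_i$ disjoint arcs whose finger moves produce $J_i$. Choose $n$ with $n^2\geq m$ and let $L=L(T)$. By Lemma~\ref{lem:properties}, the link $L$ has components $J_i$ and has a splitting sequence of length $m-1$. By Lemma~\ref{lem:alex} we have $\Delta_L\neq0$. The remaining assertions of (3) are Proposition~\ref{prop:tree}.
\end{proof}

\section{Links with two components}\label{sec:two}

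\subsection{The answer to the question of Adams}

\begin{proof}[Proof of Corollary~\ref{cor:adams}]
For the first assertion, apply Theorem~\ref{thm:main} with $m=2$, $K_1=K$ and $J_1=J_2=K_2=U$. Conversely, a knot created by one crossing change on a link with unknotted components has unknotting number at most one. This proves the criterion. It remains to give knots of unknotting number one on which the four listed complexities are unbounded.

For $k\geq2$ consider the two-bridge link with continued fraction
\[ [\underbrace{3,\dots,3}_{k+1},2,\underbrace{-3,\dots,-3}_{k}]
=[\underbrace{3,\dots,3}_{k+1},1,1,2,\underbrace{3,\dots,3}_{k-1}]. \]
This is one of the families of Kanenobu and Murakami \cite{KM86}. On the left, one crossing change replaces the entry $2$ by $0$. The entries $3$ and $-3$ then cancel in pairs and leave $[3,0]$, which is the unknot. So we have a knot with unknotting number at most one.

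The right hand side describes a reduced prime alternating diagram with at least $2k+1$ twist regions, and the knot is not a torus knot. By Menasco \cite{Me84} it is hyperbolic. By Lackenby \cite[Theorem~1]{La04}, a hyperbolic link with a prime alternating diagram of twist number $t$ has volume at least $v_3(t-2)/2$, where $v_3$ is the volume of the regular ideal tetrahedron. So the volumes are unbounded. The span of the Jones polynomial equals the number of crossings in a reduced alternating diagram \cite{Ka87}, so it is unbounded as well.

A Whitehead double of a non-trivial knot $Q$ has unknotting number one. By Schubert \cite{Sc54} its bridge number is at least twice that of $Q$. The braid index is at least the bridge number. This deals with the last two complexities.
\end{proof}

\subsection{Recovering the outcome from the link}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
A mixed crossing change would make the linking number non-zero. So the splitting change is a self-crossing change, say of $L_1$, and its outcome is $K\sqcup L_2$ for some knot $K$. The component $L_2$ is passive. It follows that $L_1$ is null-homotopic in $M_{L_2}$, so $\kappa(L_1;L_2)$ is defined.

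Let $n$ be the linking number of a lobe with $L_2$. By Lemma~\ref{lem:a3} we have $n^2=|a_3(L)|\neq0$, so the crossing change is essential. By Lemma~\ref{lem:lift}(1), a lift of $L_1$ is isotopic to a lift of $K$. By Lemma~\ref{lem:lift}(3) the latter has the knot type $K$. Thus $K=\kappa(L_1;L_2)$.
\end{proof}

\begin{remark}\label{rem:nonunique}
There are non-split links on which two splitting changes of the same component have non-concordant outcomes. Let $L_1$ be the connected sum of a trefoil and a figure eight knot, each drawn as an unknot with one finger. Let $\sigma$ and $\sigma'$ be small circles around the two fingers. Join them by an arc, and let $H$ be a regular neighbourhood of the resulting graph. Let $L_2\subset H$ be the usual Borromean curve. It represents the commutator of the two core loops, and it bounds a disc once a $2$-handle is attached along either of them. Undoing either finger therefore splits $L_1\cup L_2$. One outcome contains the trefoil and the other contains the figure eight knot.

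To see that the link is not split, note that $\sigma$ is the commutator of two meridians at the clasp. Killing it makes the trefoil group a quotient of the group of the unknot, so $\sigma\neq1$. Likewise $\sigma'\neq1$. The commutator subgroup of $\pi_1(M_{L_1})$ is the free product of the commutator subgroups of the two summands. The elements $\sigma$ and $\sigma'$ are conjugate into different factors, so they do not commute. Hence $L_2$ is not null-homotopic in $M_{L_1}$.
\end{remark}

\section{Questions}

Theorem~\ref{thm:main} uses at least $u(K)+1$ components to force a knot $K$ from unknotted components, because Lemma~\ref{lem:passive} fails for longer sequences. Is every knot forced by the shortest splitting sequences of some $2$-component link with unknotted components?

Theorem~\ref{thm:rigid} leaves two candidates for the outcome, one for each component. We do not know whether both can occur and be different. We also do not know whether the hypothesis $a_3(L)\neq0$ can be weakened to $\Delta_L\neq0$. More generally, if an $m$-component link has $\Delta_L\neq0$ and $\wsp(L)=m-1$, must all its shortest splitting sequences have the same outcome?

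\end{document}
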